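# An exact self-consistent theory of mobility edges in quasiperiodic chains, and its inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-consistent theory of Duthie, Roy and Logan assigns an approximate mobility edge to a quasiperiodic potential. We make this assignment exact and prove that, near the Aubry-André-Harper model, it is one-to-one. Evaluated at complex phase, the self-energy recursion gives a hierarchy of mobility-edge equations which converges exponentially and begins with their criterion. We then solve the exact equation for the potential. For Diophantine frequency, every analytic curve sufficiently close to the Aubry-André line is the exact mobility edge of one, and only one, even analytic potential near the cosine. In consequence, nearest-neighbour chains can have mobility edges at prescribed fillings, with prescribed odd localisation-length exponents.

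---

A quasiperiodic potential can drive a localisation transition in one dimension. In the Aubry-André-Harper (AAH) model all states localise at the same potential strength [1]. Deforming the potential usually bends this line into an energy-dependent mobility edge (ME). Two questions follow. Which ME does a given potential produce? And which curves can be MEs at all?

The first question has closed-form answers for special families, notably the $\beta$-models and mosaic models [2–4]. For general potentials, Duthie, Roy and Logan [5] derived a self-consistent criterion, whose higher orders they studied numerically [6]. An ansatz [7] and a renormalisation-group treatment [8] have also been developed. These general schemes come without error bounds. On the rigorous side, Avila [9] showed that critical energies are zeros of certain analytic functions of energy and potential, and that perturbations of the AAH model can have arbitrarily many transitions. The regime relevant here is now called type I [10]. The second question has been approached by designing solvable lattices with a few tunable parameters [11] and, for correlated random potentials, within the Born approximation [12]. To our knowledge, neither the realisability of a whole ME trajectory nor the recovery of a potential from its ME has been established.

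Here we address both questions. Theorem 1 turns the criterion of Ref. [5] into an exact one, with an error bound at every order; it rests largely on Ref. [9]. Theorem 2, our main result, inverts the exact criterion. Proofs are given in the Supplementary material.

We consider the infinite chain

$$H=V\sum_j\epsilon(\phi+2\pi\kappa j)\,c_j^\dagger c_j+J\sum_j\big[c_j^\dagger c_{j+1}+\mathrm{H.c.}\big],\tag{1}$$

with $\epsilon$ real analytic, $\kappa$ irrational and $J>0$. With $z=e^{i\phi}$ and $q=e^{2\pi i\kappa}$, we write the site energies as $v(q^jz)$. The average over the circle $|z|=r$ is denoted $\langle\cdot\rangle_r$.

Let $L(h)$ be the Lyapunov exponent at energy $\omega$ on the circle $|z|=e^h$, so that $\gamma=L(0)$ is the inverse localisation length. Following Ref. [9], an energy in the spectrum is *supercritical* if $\gamma>0$, *subcritical* if $L$ vanishes near $h=0$, and *critical* otherwise. We call $\kappa$ Diophantine if, for some $c,\sigma>0$,

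$$|1-q^n|\ge c|n|^{-\sigma}\qquad(n\neq0).\tag{2}$$

The golden mean is an example. For such $\kappa$ and almost every $\phi$, the supercritical spectrum is pure point with exponentially localised eigenstates [13], and the subcritical spectrum is purely absolutely continuous [14].

The criterion of Ref. [5] reads

$$\langle\ln|\omega-v|\rangle_1=\ln J.\tag{3}$$

To go beyond it, we retain the full end-site self-energy $S$ and move the phase off the unit circle. The inverse propagator $D=\omega-v-S$ obeys the self-consistency equation $D(z)=\omega-v(z)-J^2/D(qz)$, which we iterate:

$$D^{[0]}=\omega-v,\qquad D^{[n+1]}(z)=\omega-v(z)-\frac{J^2}{D^{[n]}(qz)}.\tag{4}$$

Suppose $v$ continues meromorphically to a neighbourhood of $1/r\le|z|\le r$, with no poles on the boundary. Let $z_1,\dots,z_m$ be its poles in $1<|z|<r$, repeated by multiplicity. With $w_n$ the winding number of $D^{[n]}$ on $|z|=r$, define

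$$\Gamma^{[n]}=\big\langle\ln|D^{[n]}/J|\big\rangle_r-w_n\ln r-\sum_{i=1}^m\ln|z_i|.\tag{5}$$

**Theorem 1.** *Let $\kappa$ be irrational and $\omega$ real.*

*(i) If $\omega$ lies in the spectrum and is not subcritical, then $\Gamma^{[n]}\to\gamma$ exponentially fast, for every $r>1$ close enough to $1$ and outside a countable set.*

*(ii) Suppose that $|\omega-v|\ge J(\rho+1/\rho)$ on $|z|=r$ for some $0<\rho<1$, and that $\omega-v$ has exactly two zeros in $1/r<|z|<r$. Then $\Gamma^{[n]}$ has a limit $\Gamma$, and*

$$|\Gamma^{[n]}-\Gamma|\le\rho^{2n+2}.\tag{6}$$

*If $\omega$ lies in the spectrum, then $\gamma=\max(\Gamma,0)$, and $\omega$ is supercritical, critical or subcritical according as $\Gamma>0$, $\Gamma=0$ or $\Gamma<0$.*

The exact ME equation is therefore $\Gamma=0$. In case (ii), when $\omega$ lies in the range of the site energies, both zeros are on the unit circle. Jensen's formula then gives $\Gamma^{[0]}=\langle\ln|(\omega-v)/J|\rangle_1$. Thus Eq. (3) is the first member of the hierarchy, and its error is at most $\rho^2$.

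As a check, take $J=1$ and the $\beta$-model, $\epsilon=\cos\phi/(1-\beta\cos\phi)$ with $0<\beta<1$. Its pole satisfies $z_1+1/z_1=2/\beta$. For $\omega+V/\beta>2$, part (ii) applies at large $r$. Letting $r\to\infty$ gives $\Gamma=\ln(D/z_1)$, where $D>1$ solves $D+1/D=\omega+V/\beta$. Hence $\omega_{\rm ME}=(2-V)/\beta$, the exact result [2]. Equation (3) gives $1+\sqrt{1-\beta^2}$ in place of $2$.

As a second example, for $\epsilon=\cos\phi+a_2\cos2\phi+a_3\cos3\phi$ the ME is

$$V_c(\omega)=2-2a_2\omega-2a_3\,(\omega^2-1+2\cos2\pi\kappa)+O(a_2^2+a_3^2).\tag{7}$$

Its dependence on $\kappa$ is absent from Eq. (3).

We turn now to the inverse problem. Let $\mathcal P(R,\delta)$ be the set of potentials

$$\epsilon(\phi)=\sum_{k\ge1}a_k\cos k\phi,\qquad\sup_{|z|<R}\Big|\sum_{k\ge1}a_kz^{k-1}-1\Big|\le\delta,\tag{8}$$

with real $a_k$. This is a neighbourhood of the cosine among even analytic potentials of zero mean. For $J=1$, $1\le V\le3$ and $\delta<1/3$, the spectrum lies in $|\omega|<6$.

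**Theorem 2.** *Let $\kappa$ satisfy Eq. (2). There exist $\delta_0,\delta_1,R_0>0$, depending only on $c$ and $\sigma$, such that the following hold for $R\ge R_0$, $J=1$ and $1\le V\le3$.*

*(a) Every $\epsilon\in\mathcal P(R,\delta_0)$ has an analytic ME trajectory $V_c(\omega)$, $|\omega|\le6$. An energy in the spectrum is supercritical for $V>V_c(\omega)$, critical for $V=V_c(\omega)$, and subcritical for $V<V_c(\omega)$. The trajectory meets the spectrum at uncountably many points.*

*(b) If the trajectories of two such potentials share infinitely many points, the potentials are equal.*

*(c) Let $V_c(\omega)$ be any function that is holomorphic for $|\omega|<4R$, real on the real axis, and obeys $|V_c-2|\le\delta_1$. Then $V_c$ is the trajectory of exactly one $\epsilon\in\mathcal P(R,\delta_0)$.*

*(d) Let $W(\omega)$ be holomorphic for $|\omega|<4R$ and real on the real axis, with $|W|\le\delta_1$. Then exactly one $\epsilon\in\mathcal P(R,\delta_0)$ has $\Gamma=W$ at $V=2$. On its spectrum, $\gamma(\omega)=\max(W(\omega),0)$.*

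For instance, for any real polynomial $f$ and small enough $\eta$, the curve $V=2+\eta f(\omega)$ is an exact ME. By (a) and (b), the locations of the critical states alone determine every harmonic of the potential. Part (d) prescribes the localisation length at all energies at once, and has the following consequence.

**Corollary.** *Let $\kappa$ be Diophantine. Choose fillings $0<n_1<\dots<n_M<1$ outside the countable set $\mathbb Z+\kappa\mathbb Z$, and odd positive integers $\nu_1,\dots,\nu_M$. There is an even analytic potential, arbitrarily close to the cosine, which at $V=2$ has exactly $M$ critical energies $\omega_j$. Each is an ME at filling $n_j$, approached by the spectrum from both sides. On its localised side, $\gamma^{-1}\sim|\omega-\omega_j|^{-\nu_j}$.*

The exponent $\nu=1$ found in Refs. [5,15] thus corresponds to a simple zero of $\Gamma$. It is not forced by analyticity or by nearest-neighbour hopping.

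The mechanism behind Theorem 2 is the following. On a circle $|z|\sim R$ the potential is close to $z$ and dominates the hopping. The complexified chain then has a localised eigenstate at each site, with an energy $\mathcal E(z)$ that is locally invertible in $z$. We show that $\ln(\mathcal E/z)$, as a function of energy, is the sum of the prescribed ME data and a small term fixed by the chain at real phase. A potential with a given $\mathcal E$ can be built by a Newton iteration in the manner of Craig and Pöschel [16]. Requiring this potential to be even closes a second self-consistency loop, which is a contraction.

In summary, the relation between a quasiperiodic potential and its ME proposed in Ref. [5] has an exact form, and near the AAH model that form can be inverted uniquely.

Several questions remain. Theorem 2 is local, its constants are not optimised, and it requires analyticity on a disc much wider than the spectrum. We do not know whether the correspondence stays one-to-one far from the cosine, or for Liouville frequencies. Potentials with several incommensurate frequencies also lie outside the present method.

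## References

[1] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).
[2] S. Ganeshan, J. H. Pixley and S. Das Sarma, Phys. Rev. Lett. **114**, 146601 (2015).
[3] Y. Wang *et al.*, Phys. Rev. Lett. **125**, 196604 (2020).
[4] Y. Wang, X. Xia, J. You, Z. Zheng and Q. Zhou, arXiv:2110.00962.
[5] A. Duthie, S. Roy and D. E. Logan, arXiv:2012.01450.
[6] A. Duthie, S. Roy and D. E. Logan, arXiv:2102.09454.
[7] D. Vu and S. Das Sarma, arXiv:2304.06081.
[8] M. Gonçalves, B. Amorim, E. V. Castro and P. Ribeiro, arXiv:2206.13549.
[9] A. Avila, Acta Math. **215**, 1 (2015); Part I is arXiv:0905.3902.
[10] L. Ge, S. Jitomirskaya and J. You, arXiv:2609.15812.
[11] H.-Y. Cui, Y.-C. Yu and X. Cai, arXiv:2608.22264.
[12] F. M. Izrailev and A. A. Krokhin, Phys. Rev. Lett. **82**, 4062 (1999).
[13] L. Ge and S. Jitomirskaya, arXiv:2612.25132, Theorem 1.1.
[14] A. Avila, arXiv:2307.11071; L. Ge, arXiv:2306.16376; A. Avila and S. Jitomirskaya, J. Eur. Math. Soc. **12**, 93 (2010).
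[15] S. Lee, T. Čadež and K.-M. Kim, arXiv:2601.15799.
[16] W. Craig, Commun. Math. Phys. **88**, 113 (1983); J. Pöschel, *ibid.* **88**, 447 (1983); see also J. Bellissard, R. Lima and E. Scoppola, *ibid.* **88**, 465 (1983).
[17] R. Johnson, J. Differential Equations **61**, 54 (1986).
[18] F. Delyon and B. Souillard, Commun. Math. Phys. **89**, 415 (1983); **94**, 289 (1984).
[19] R. Han and W. Schlag, arXiv:2212.05988.

---

# Supplementary material

### Convergence of the hierarchy

We use three known results.

**(A)** [9] Let $\kappa$ be irrational and let $A(z)\in SL(2,\mathbb C)$ be a holomorphic transfer matrix on an annulus. Then $L(h)$ is convex and piecewise affine with integer slopes. Where $L(h)>0$, it is affine near $h$ if and only if $A$ is uniformly hyperbolic on $|z|=e^h$. Uniform hyperbolicity gives expanding and contracting directions holomorphic in $z$, and excludes non-zero solutions bounded on $\mathbb Z$.

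**(B)** [17] A real energy lies outside the spectrum exactly when $A$ is uniformly hyperbolic on the unit circle.

**(C)** [18] The integrated density of states $N$ is continuous in energy, and on gaps it takes values in $\mathbb Z+\kappa\mathbb Z$. Its moments are continuous in the potential, so $N$ is jointly continuous.

We also need an elementary estimate, valid for complex $\omega$, $v$ and $J$. Suppose $|\omega-v|\ge|J|(\rho+1/\rho)$ on a circle. Induction in Eq. (4) gives $|D^{[n]}-(\omega-v)|\le\rho|J|$ and $|D^{[n]}|\ge|J|/\rho$. The recursion therefore contracts by a factor $\rho^2$, and its limit obeys

$$|D^{[n]}-D|\le|J|\rho^{2n+1},\qquad|D-(\omega-v)|\le\frac{2|J|^2}{\min|\omega-v|}.\tag{S1}$$

The limit is holomorphic in $z$ near the circle, and in all parameters. The relation $\psi_j/\psi_{j-1}=J/D(q^jz)$ defines an exponentially decaying solution. Hence, for $J\ne0$,

$$L(h)=\langle\ln|D/J|\rangle_{e^h}.\tag{S2}$$

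*Proof of Theorem 1(ii).* Since $v(1/\bar z)=\overline{v(z)}$, the argument principle shows that $\omega-v$ has winding number $1-m$ on $|z|=r$. By Rouché's theorem, so do $D$ and every $D^{[n]}$. The segment joining $D^{[n]}$ to $D$ stays at distance at least $J/\rho$ from zero, so Eq. (S1) gives Eq. (6).

Put $\tilde L(h)=L(h)+\sum_i\max(h-\ln|z_i|,0)$. This is the Lyapunov exponent of the holomorphic matrix $A(z)\prod_i(1-z/z_i)$, so it is convex. It is even near $h=0$, and by (A) its slopes are integers. By Eq. (S2), it equals $\Gamma+h$ near $h=\ln r$. Its slopes on $(0,\ln r)$ are therefore $0$ or $1$, and

$$\tilde L(h)=\max(\gamma,\Gamma+h)\qquad(0\le h\le\ln r),\qquad\gamma\ge\Gamma.$$

If $\gamma>\Gamma$, then $L$ is constant near $0$. For $\omega$ in the spectrum, (A) and (B) then force $\gamma=0$, so $\omega$ is subcritical. If $\gamma=\Gamma$, then $L$ has a corner at $0$, and $\omega$ is critical or supercritical according as $\Gamma=0$ or $\Gamma>0$. ∎

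*Proof of Theorem 1(i).* By (A) and (B), $L(h)=\gamma+kh$ with an integer $k\ge1$ on some interval $(0,h_0)$, and $A$ is uniformly hyperbolic there.

Write the expanding direction as $(1,\chi(z))^T$. Then $A(z)(1,\chi(z))^T=\mu(z)(1,\chi(qz))^T$, which defines $\mu$. Let $b(z)(1,\chi(z))^T$ be the expanding component of $(1,0)^T$. The matrix $A$ maps the second coordinate axis to the first, so neither axis can be an invariant direction for all $z$. Hence $\chi$ is meromorphic and $b\not\equiv0$. Exclude the countably many circles that contain a pole of $\chi$ or a zero of $b$.

Let $P_n(z)$ be the determinant of $\omega-H$ on $n$ consecutive sites (compare Ref. [19]). Then $P_n/J^n$ is the upper-left entry of the $n$-step transfer matrix. For some $c'>0$,

$$P_n(z)/J^n=b(z)\prod_{j=0}^{n-1}\mu(q^jz)\,\big[1+O(e^{-c'n})\big].$$

Since $D^{[n]}(z)=P_{n+1}(z)/P_n(qz)$, we obtain $\langle\ln|D^{[n]}/J|\rangle_{e^h}=L(h)+O(e^{-c'n})$. For large $n$, $w_n$ equals the winding number of $\mu$. That number is the slope $k$ of $L(h)=\langle\ln|\mu|\rangle_{e^h}$. Thus $\Gamma^{[n]}=\gamma+O(e^{-c'n})$. ∎

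### The mobility-edge function near the AAH model

From now on, $C$ denotes constants depending at most on $c$ and $\sigma$. We write $\mathcal P_{\mathbb C}$ for the class (8) with complex $a_k$.

Divide the Hamiltonian of Theorem 2 by $V/2$. The potential becomes $v=2\epsilon=\sum_ka_k(z^k+z^{-k})$, the hopping becomes $J=2/V$, and the energy becomes $E=2\omega/V$.

Let $\epsilon\in\mathcal P_{\mathbb C}(R,\delta)$, with $\delta\le1/10$ and $R$ large. For complex $|E|<R/4$ and $|J|<5$, Eq. (S1) applies on $|z|=R/2$ and gives $D/(E-z)=1+O(\delta+R^{-2})$. With the principal logarithm, define the holomorphic function

$$F(E;J)=\Big\langle\ln\frac{D}{E-z}\Big\rangle_{R/2},\qquad|F|\le C(\delta+R^{-2}).\tag{S3}$$

This function is unchanged under $q\to1/q$. To see this, let $D_-$ be the solution for $1/q$, and put $\varrho(z)=1-J^2/[D(qz)D_-(z)]$. Then

$$D(z)\varrho(z/q)=D_-(z)\varrho(z),$$

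because both sides equal $E-v(z)-J^2/D(qz)-J^2/D_-(z/q)$. Averaging the logarithms proves the claim.

It follows that conjugating $a_k$, $E$ and $J$ conjugates $F$. For real data, $F$ is therefore real. Moreover $E-v$ winds once on $|z|=R/2$, so Theorem 1(ii) applies, with

$$\Gamma(V,\omega)=\ln(V/2)+F(2\omega/V;\,2/V).\tag{S4}$$

To derive Eq. (7), note that $F\equiv0$ for the pure cosine, as is seen by sending the contour to infinity. In that case, at $J=1$,

$$-1/D=z^{-1}+Ez^{-2}+(E^2-1+q^{-1})z^{-3}+\cdots.$$

The first variation of Eq. (4) is $\delta D(z)=-\delta v(z)+\delta D(qz)/D(qz)^2$. This gives $\delta D=-a_3z^3-a_2z^2-a_3qz+O(1)$ at large $z$. The constant term of $\delta D/D$ is

$$\delta F=a_2E+a_3(E^2-1+q+q^{-1}).$$

Setting $\Gamma=0$ in Eq. (S4) yields Eq. (7).

### Potential and dispersion at complex phase

Let $I=(h_1,h_2)\subset(-5,5)$ have integer endpoints and length at least $3$. Put $I'=(h_1+1,h_2-1)$. Let $B_I$ be the space of bounded holomorphic functions on the annulus $\ln|\zeta|\in I$, with supremum norm $\|\cdot\|_I$. The projections $\Pi_+$ and $\Pi_-$, onto non-negative and negative Laurent powers, are bounded on these spaces.

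Let $t(x)$ be bounded and holomorphic on the disc $\ln|x|<5$, with supremum norm $\|t\|$. We study

$$t(x)(\psi_{n+1}+\psi_{n-1})+u(q^n\zeta)\psi_n=x\psi_n,\qquad u(\zeta)=\zeta\,[1+p(\zeta)],\tag{S5}$$

for small $p\in B_I$ and small $t$. Let $D$ solve Eq. (4) with energy $x$, potential $u$ and hopping $t(x)$.

Define $F^>(x)$ and $F^<(x)$ as the averages of $\ln[D/(x-\zeta)]$ over the circles $\ln|\zeta|=h_2-\tfrac12$ and $\ln|\zeta|=h_1+\tfrac12$, respectively. Both are defined for $\ln|x|\in I'$, and $F^>$ is holomorphic on the whole disc $\ln|x|<h_2-1$. Set

$$\mathcal Up=F^>-F^<.$$

The dependence on $t$ is suppressed in the notation.

**Lemma.** *On a ball about the origin in the space of pairs $(f,t)$, $f\in B_I$, the map $\mathcal U$ and a second map $\mathcal V$ are bounded holomorphic maps into $B_{I'}$, with these properties.*

1. *Both vanish at the origin and commute with restriction to smaller annuli. At the origin, their derivative with respect to $f$ is the restriction map.*
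2. *$\mathcal U\mathcal Vy=y$ on $I''$. If $I'''$ is non-empty, also $\mathcal V\mathcal Up=p$ on $I''$.*

Property 1 and Cauchy's estimates give the following bounds for either map $\mathcal M$, whenever $\|f\|_I,\|\tilde f\|_I,\|t\|\le\delta$ with $\delta$ small:

$$\|\mathcal Mf\|_{I'}\le C\delta,\qquad\|\mathcal M\tilde f-\mathcal Mf-(\tilde f-f)\|_{I'}\le C\delta\,\|\tilde f-f\|_I.\tag{S6}$$

*Proof.* **Step 1: the map $\mathcal U$.** Boundedness and holomorphy follow from Eq. (S1). Compatibility with restriction follows by deforming contours. The derivative at the origin is $\frac1{2\pi i}\oint p(\zeta)\,d\zeta/(\zeta-x)$, taken over the outer circle minus the inner one. This equals $p(x)$.

**Step 2: the map $\mathcal V$.** Given small $y\in B_I$, invert $\zeta=xe^{-y(x)}$ as $x=\mathcal E(\zeta)=\zeta e^{\ell(\zeta)}$. The equation $\ell=y(\zeta e^\ell)$ is a contraction on a neighbourhood of the closed annulus $I'$. Hence $\ell=y+O(\|y\|_I^2)$ is holomorphic in $\zeta$ and $y$, and $|\mathcal E'-1|\le1/\pi$ on $I'$. Integrating along an arc and using Eq. (2),

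$$|\mathcal E(q^m\zeta)-\mathcal E(q^n\zeta)|\ge\tfrac12|\zeta|\,|q^m-q^n|\ge C^{-1}|m-n|^{-\sigma}.\tag{S7}$$

We seek $u$ such that Eq. (S5) has a decaying solution at $x=\mathcal E(\zeta)$ for every $\zeta$.

Consider matrices with entries in $B_{I'}$ that satisfy $X_{m+1,n+1}(\zeta)=X_{mn}(q\zeta)$. The norms

$$|X|_s=\sum_ne^{s|n|}\|X_{n0}\|_{I'}$$

are submultiplicative. Identify a function $f$ with the diagonal matrix of entries $f_n=f(q^n\zeta)$. Let $K$ be the adjacency matrix of $\mathbb Z$, and let $\tau=t\circ\mathcal E$. We solve

$$Q:=K\Psi\tau+u\Psi-\Psi\mathcal E=0.\tag{S8}$$

The column $\psi_n=\Psi_{n0}$ is then the required solution.

Start from $\Psi=1$ and $u=\mathcal E$, for which $|Q|_2\le C\|t\|$. Under the update $\Psi\to\Psi(1+X)$, $u\to u+\delta u$, with $X$ off-diagonal, the error becomes

$$Q_{\rm new}=\big\{Q+\delta u\,\Psi+\Psi[\mathcal E,X]-K\Psi[\tau,X]\big\}+(Q+\delta u\,\Psi)X.\tag{S9}$$

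Put $Y=[\mathcal E,X]$. Then

$$[\tau,X]_{mn}=\frac{t(\mathcal E_m)-t(\mathcal E_n)}{\mathcal E_m-\mathcal E_n}\,Y_{mn}.$$

The divided difference is at most $C\|t\|$, so this term involves no small denominator. Suppose $|\Psi-1|_s\le1/4$ with $s\le2$, and let $t$ be small. The linear map

$$\delta u+Y\mapsto\delta u\,\Psi+\Psi Y-K\Psi[\tau,X]$$

then differs from the identity by at most $1/2$ in norm. A Neumann series therefore makes the braces in Eq. (S9) vanish, with $\|\delta u\|_{I'}+|Y|_s\le2|Q|_s$.

At step $j$ take $s_j=1+2^{-j}$, and write $\varepsilon_j=|Q_j|_{s_j}$. Equations (S7) and (S9) give

$$|X_j|_{s_{j+1}}\le C2^{\sigma j}\varepsilon_j,\qquad\varepsilon_{j+1}\le C2^{\sigma j}\varepsilon_j^2.$$

Hence $\theta_j=C2^{\sigma(j+1)}\varepsilon_j$ obeys $\theta_{j+1}\le\theta_j^2$, and $\sum_j\theta_j=O(\|t\|)$. The bound $|\Psi_j-1|_{s_j}\le1/4$ thus persists. The iteration converges to a solution of Eq. (S8) with $|\Psi-1|_1\le1/4$ and $u=\mathcal E+O(\|t\|)$.

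Define $\mathcal Vy=u/\zeta-1$. Each step is holomorphic in $(y,t)$, and the convergence is uniform, so $\mathcal V$ is holomorphic. The iteration couples only points on the same circle, so it commutes with restriction. At $t=0$ we have $\mathcal Vy=e^\ell-1=y+O(\|y\|_I^2)$. This proves property 1.

**Step 3: $\mathcal U\mathcal Vy=y$.** Let $p=\mathcal Vy$, and fix $x$ with $\ln|x|\in I''$ and $t(x)\neq0$. By Eq. (S2), the Lyapunov exponent of Eq. (S5) is

$$L(h)=\ln|x/t(x)|+\mathrm{Re}\,F^<>0\quad\text{near the inner circle},$$

$$L(h)=h-\ln|t(x)|+\mathrm{Re}\,F^>\quad\text{near the outer circle}.$$

The slopes are $0$ and $1$. By (A), $L$ has a single corner between the two circles, at

$$h_*=\ln|x|-\mathrm{Re}\,(\mathcal Up)(x).$$

Every other circle between them is uniformly hyperbolic. But Step 2 provides a non-zero bounded solution at $\zeta=xe^{-y(x)}$, and this point lies between the two circles. It must therefore lie on the circle $\ln|\zeta|=h_*$. That is, $\mathrm{Re}\,y(x)=\mathrm{Re}\,(\mathcal U\mathcal Vy)(x)$.

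By continuity this also holds when $t(x)=0$. For fixed $x$, the difference $y(x)-(\mathcal U\mathcal Vy)(x)$ is holomorphic in $(y,t)$, has zero real part, and vanishes at the origin. It is thus identically zero.

**Step 4: $\mathcal V\mathcal Up=p$.** Replace $(p,t)$ by $(\lambda p,\lambda t)$, and put $d(\lambda)=\mathcal V\mathcal U(\lambda p)-\lambda p$. This is holomorphic in $\lambda$, with values in $B_{I''}$. By Step 3, $\mathcal U(\lambda p+d)=\mathcal U(\lambda p)$ on $I'''$. Equation (S6) then gives

$$\|d\|_{I'''}\le C|\lambda|\,\|d\|_{I''}.$$

If $d\not\equiv0$, its lowest non-zero Taylor coefficient in $\lambda$ would vanish on $I'''$, and hence on $I''$. This is a contradiction, so $d\equiv0$. ∎

### Solving for the potential

**Proposition.** *There exist $\delta_*,C_*>0$, depending only on $c$ and $\sigma$, with the following property. Let $J(E)$ and $W(E)$ be holomorphic for $|E|<3R$, with $|J|\le2$ and*

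$$\delta:=C_*\big(\sup|W|+1/R\big)\le\delta_*.$$

*Then exactly one $\epsilon\in\mathcal P_{\mathbb C}(R,\delta_*)$ satisfies*

$$F(E;J(E))=W(E)\qquad(|E|<R/4).\tag{S10}$$

*It lies in $\mathcal P_{\mathbb C}(R,\delta)$ and depends continuously on $W$. It is real if $J$ and $W$ are real on the real axis.*

*Proof.* **Rescaling.** Put $\Lambda=e^{-4}R$, $z=\Lambda\zeta$, $E=\Lambda x$ and $t(x)=J(E)/\Lambda$, and regard $W$ as a function of $x$. The eigenvalue equation becomes Eq. (S5), with $\|t\|\le C/R$ and

$$p(\zeta)=p_+(\zeta)+\Lambda^{-2}\zeta^{-2}\big[1+p_+(\Lambda^{-2}/\zeta)\big],\qquad p_+=\sum_ka_kz^{k-1}-1.\tag{S11}$$

Here $p_+=\Pi_+p$ is holomorphic on the disc $\ln|\zeta|<4$. The class $\mathcal P_{\mathbb C}(R,\delta_*)$ is the ball $\|p_+\|\le\delta_*$ on that disc. The second term of Eq. (S11) encodes evenness, and is $O(R^{-2})$ in $B_{(-4,4)}$. Equation (S10) reads $F^>=W$.

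**The fixed point.** For $p$ of the form (S11), the contour defining $F^<$ can be moved inwards to the physical circle $|\zeta|=1/\Lambda$. On that circle $|u|\le4/\Lambda$ whenever $\|p_+\|\le1$. Hence $F^<$ extends to $B_{(-5,5)}$, with norm at most $C/R$. It is holomorphic in $p_+$, so on the $\delta_*$-ball its Lipschitz constant is also at most $C/R$. Define

$$\mathcal F(p_+)=\Pi_+\mathcal V\big(W-F^<\big).\tag{S12}$$

By Eq. (S6), $\mathcal F$ has norm at most $C(\sup|W|+1/R)$ and Lipschitz constant at most $C/R$. For $C_*$ large and $\delta_*$ small, it is a contraction of the $\delta_*$-ball into the $\delta$-ball. It thus has a unique fixed point, which is continuous in $W$.

**Every solution is a fixed point.** If $F^>=W$, then $\mathcal Up=W-F^<$ on $(-3,3)$. The Lemma gives $p=\mathcal V(W-F^<)$ on $(-2,2)$. Applying $\Pi_+$ yields $p_+=\mathcal F(p_+)$. This proves uniqueness.

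**The fixed point is a solution.** Let $p$ correspond to the fixed point, and put

$$y=W-F^<,\qquad d=\mathcal Vy-p,\qquad g=y-\mathcal Up=W-F^>.$$

The fixed-point equation says that $\Pi_+d=0$. Also $g$ is holomorphic on the disc $\ln|x|<3$, so $\Pi_-g=0$. By the Lemma,

$$g=\mathcal U(p+d)-\mathcal Up,\qquad d=\mathcal Vy-\mathcal V(y-g).$$

Apply Eq. (S6) to the first identity with $I=(-2,2)$, and project with $\Pi_+$. Apply it to the second with $I=(-3,1)$, and project with $\Pi_-$. This gives

$$\|g\|_{(-1,1)}\le C\delta_*\|d\|_{(-2,2)},\qquad\|d\|_{(-2,0)}\le C\delta_*\|g\|_{(-3,1)}.$$

Each estimate loses part of the annulus, but the loss is harmless because $g$ and $d$ contain powers of opposite sign. By the maximum principle,

$$\|g\|_{(-3,1)}=\|g\|_{(-1,1)},\qquad\|d\|_{(-2,2)}=\|d\|_{(-2,0)}.$$

Thus $\|g\|_{(-1,1)}\le C^2\delta_*^2\|g\|_{(-1,1)}$. For small $\delta_*$ this forces $g=0$, which is Eq. (S10).

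Finally, for real data, conjugating the $a_k$ gives another solution. By uniqueness the $a_k$ are real. ∎

### Trajectories and critical exponents

*Proof of Theorem 2.* We first choose $\delta_0\le\delta_*$ small, then $\delta_1$ small and $R_0$ large, so that $C_*(\delta_1+1/R_0)\le\delta_0$.

(a) For $1\le V\le3$ and $|\omega|\le6$, Eqs. (S3) and (S4) and Cauchy's estimates give

$$\Gamma(1,\omega)<0<\Gamma(3,\omega),\qquad\partial_V\Gamma=1/V+O(\delta_0+R^{-2})>0.$$

So $\Gamma$ has a single zero $V_c(\omega)$, which is analytic in $\omega$. Theorem 1(ii) identifies the phases.

Along the trajectory, $N$ varies continuously from $0$ at $\omega=-6$ to $1$ at $\omega=6$. It therefore takes uncountably many values outside $\mathbb Z+\kappa\mathbb Z$. By (C), the corresponding points lie in the spectrum.

(b) By Eq. (S3), the map $J\mapsto e^{F(E;J)}$ is a contraction of the disc $|J|\le3$. Its fixed point $J_c(E)$ is holomorphic for $|E|<R/4$, with $|\ln J_c|\le C(\delta_0+R^{-2})$. By Eq. (S4), each point of the trajectory satisfies $2/V=J_c(2\omega/V)$.

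If two trajectories share infinitely many points, the two functions $J_c$ agree at infinitely many $E\in[-12,12]$, and hence everywhere. Both potentials then solve Eq. (S10) with $J=J_c$ and $W=\ln J_c$.

Now apply the Proposition with $R/12$ in place of $R$. Its hypotheses hold for $\delta_0$ small and $R_0$ large, and $F$ is unchanged by the change of contour. Both potentials lie in $\mathcal P(R/12,\delta_*)$, so they are equal.

(c) For $|E|<3R$, Rouché's theorem shows that $\omega=EV_c(\omega)/2$ has a unique solution $\omega(E)$ in $|\omega|<7R/2$. This solution is holomorphic in $E$, and real for real $E$.

Apply the Proposition with $J(E)=2/V_c(\omega(E))$ and $W=\ln J$, noting that $|W|\le\delta_1$. It gives a potential in $\mathcal P(R,\delta_0)$. For $|\omega|\le6$ and $E=2\omega/V_c(\omega)$, Eq. (S4) yields

$$\Gamma(V_c(\omega),\omega)=-\ln J(E)+F(E;J(E))=0.$$

Uniqueness follows from (b).

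(d) At $V=2$, Eq. (S4) reads $\Gamma=F(\omega;1)$. Apply the Proposition with $J\equiv1$, and then Theorem 1(ii). ∎

*Proof of the Corollary.* For $\boldsymbol\omega=(\omega_1,\dots,\omega_M)\in[-6,6]^M$, set

$$W_{\boldsymbol\omega}(\omega)=\eta\prod_{j=1}^M(\omega-\omega_j)^{\nu_j}.$$

Take $\eta>0$ small enough that Theorem 2(d) applies for all $\boldsymbol\omega$. The resulting potential is continuous in $\boldsymbol\omega$. It tends to the cosine as $\eta\to0$, by continuity in $W$ and because $F\equiv0$ for the cosine.

Let $N_{\boldsymbol\omega}$ be its integrated density of states at $V=2$. The continuous function $N_{\boldsymbol\omega}(\omega_j)-n_j$ is negative on the face $\omega_j=-6$ of the cube and positive on the face $\omega_j=6$. By the Poincaré–Miranda theorem, there is a point at which all $M$ of these functions vanish.

At that point the $\omega_j$ are distinct, because the $n_j$ are. Since $n_j\notin\mathbb Z+\kappa\mathbb Z$, no $\omega_j$ lies in the closure of a gap, so the spectrum approaches it from both sides. The function $\Gamma=W_{\boldsymbol\omega}$ vanishes only at the $\omega_j$, where it changes sign with order $\nu_j$. Theorem 1(ii) completes the proof. ∎
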